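\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantized transport through multichannel quasi-one-dimensional wires with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transmission through quasi-one-dimensional Anderson wires with weak long-range correlated disorder, for any number of open channels and without assuming that the disorder is stratified. The propagating waves form clusters, two waves being linked when the disorder has spectral weight at the difference of their wave numbers. For disorder strength $\sigma\to0$ and lengths $\sigma^{-2}\ll N\le\sigma^{-3+\theta}$, with any $\theta>0$, we prove that the transmission coefficient converges to an integer, in the mean over disorder and energy. This integer is the total excess of right-moving over left-moving waves in the clusters that have such an excess. Perfectly transmitting channels can thus exist even when every wave is backscattered. For suitable narrow-band spectra the range of lengths extends to any power of $1/\sigma$. For $N\sim\sigma^{-2}$ we obtain the limiting distribution of the transmission at fixed energy. This proves a formula previously suggested for one open channel and extends it to several.
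\end{abstract}

\maketitle

\section{Introduction}

Correlations in a random potential can change wave transport qualitatively. In one dimension (1D), for weak disorder, the inverse localization length at wave number $\mu$ is proportional to the power spectrum $W(2\mu)$ of the potential \cite{LGP88,IKM12}. A spectrum that vanishes on an interval therefore opens a window of transparency \cite{IK99}, as observed in microwave guides \cite{KIKS00}. Single chains of this kind have lately been studied under the name of stealthy disorder \cite{V25,C26}.

Less is known for quasi-one-dimensional (Q1D) wires. If all chains carry the same potential ({\it stratified} disorder), the channels decouple and the 1D theory applies to each \cite{IM05}. Rough surfaces can also be designed to decouple some of the modes \cite{IM03}. For coupled channels there are perturbative formulas for two chains \cite{BK07} and for the sum of the Lyapunov exponents \cite{TI06}. Such a sum does not tell how many channels conduct. The full Lyapunov spectrum has recently been found for an isotropic white-noise model, in which all channels localize \cite{G26}.

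Our starting point is the work of Herrera-Gonz\'alez, M\'endez-Berm\'udez and Izrailev \cite{HMI14}. For stratified disorder they obtained a step-wise transmission, which counts the channels with $W(2\mu_q)=0$. For non-stratified disorder they suggested a phenomenological formula for one open channel and tested it numerically. They left the case of several open channels unsolved.

The aim of this paper is to solve that case for weak disorder. We prove that the transmission of a long wire is still an integer-valued step function of the energy, and we find this function. The step function and the one-channel transmission formula of Ref.~[\onlinecite{HMI14}] are special cases of our results.

Two known ideas enter. First, a surplus of waves moving in one direction forces perfect transmission. This was found for quantum Hall edges \cite{BJK93} and for the valleys of zigzag graphene ribbons with smooth disorder \cite{WTS07}, and has been analyzed for topological edge modes \cite{B19}. There the surplus comes from the band structure. Here it is created by the spectrum of the disorder, and we have to bound the processes that spoil it. Second, transfer matrices have diffusion limits for independent \cite{BR10,VV14,SV16} and for rapidly mixing \cite{FGPS07} disorder. Those results do not cover the correlator of Ref.~[\onlinecite{HMI14}], which is not absolutely summable, so we derive the limit that we need.

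Section II defines the model and states the main result. In Sec.~III we eliminate the closed channels. Section IV treats lengths of order $\sigma^{-2}$, and Sec.~V treats longer wires and gives examples. Section VI contains our conclusions.

\section{Model and scattering setup}

We consider a fixed number $M$ of coupled chains with unit hopping,
\begin{equation}
\psi_{n+1,m}+\psi_{n-1,m}+\psi_{n,m+1}+\psi_{n,m-1}=(E-\epsilon_{nm})\psi_{nm},
\end{equation}
and $\psi_{n,0}=\psi_{n,M+1}=0$. The site energies vanish in the leads. For $1\le n\le N$ they are obtained by filtering white noise,
\begin{equation}
\epsilon_{nm}=\sigma\xi_{nm},\qquad
\xi_{nm}=\sum_{j\in\mathbb Z}\sum_{l=1}^M g_{n-j}h_{ml}\eta_{jl}.
\label{dis}
\end{equation}
All quantities here are real, and $\sum g_j^2=1$. The $\eta_{jl}$ are independent and identically distributed, with zero mean, unit variance and finite moments of all orders. Thus
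$\langle\xi_{nm}\xi_{n+j,m'}\rangle=\chi(j)\rho_{mm'}$, with $\rho=hh^T$. Stratified disorder has $\rho_{mm'}=1$. The non-stratified disorder of Ref.~[\onlinecite{HMI14}] has $\rho_{mm'}=\delta_{mm'}$.

The power spectrum $W(\kappa)=\sum_j\chi(j)e^{i\kappa j}=|\hat g(\kappa)|^2$ is even. We assume that finitely many points cut the circle into open arcs, on each of which $W$ is Lipschitz and either positive or identically zero. Step-wise spectra are included. By Dini's test the series
\begin{equation}
\Gamma(\kappa)=\tfrac12+\sum_{j\ge1}\chi(j)e^{i\kappa j},\qquad 2\,{\rm Re}\,\Gamma=W,
\label{Gamma}
\end{equation}
converges at $\kappa=0$, and locally uniformly inside the arcs.

The transverse modes $P_{qm}=\sqrt{2/(M+1)}\sin[\pi qm/(M+1)]$ have energies $e_q=2\cos[\pi q/(M+1)]$. In this basis
\begin{gather}
\phi_q(n+1)+\phi_q(n-1)-(E-e_q)\phi_q(n)=-f_q(n),\nonumber\\
f_q(n)=\sigma\sum_{q'}V_{qq'}(n)\phi_{q'}(n).
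\label{modes}
\end{gather}
Here $V_{qq'}(n)=\sum_mP_{qm}\xi_{nm}P_{q'm}$ in the sample and $V=0$ in the leads. The variance $\Lambda_{qq'}=\langle V_{qq'}^2\rangle$ equals $\delta_{qq'}$ for stratified disorder. For independent chains,
\begin{equation}
\Lambda_{qq'}=\sum_mP_{qm}^2P_{q'm}^2=\frac{2+\delta_{qq'}+\delta_{q+q',M+1}}{2(M+1)}.
\label{Lambda}
\end{equation}

A channel is open if $E-e_q=2\cos\mu_q$ with $0<\mu_q<\pi$. Each of the $M_1$ open channels carries two {\it waves} $a=(q,s_a)$, moving right ($s_a=1$) and left ($s_a=-1$). The wave $a$ has wave number $k_a=-s_a\mu_q$ and speed $v_a=2\sin\mu_q$. We write $\bar a=(q,-s_a)$ and $J={\rm diag}(s_a)$. A wave index on $V$, $\Lambda$ or $f$ refers to its channel.

Let ${\bf t}$ and ${\bf r}$ be the transmission and reflection matrices, and let $T_1\ge\dots\ge T_{M_1}$ be the eigenvalues of ${\bf t}^\dagger{\bf t}$. The transmission coefficient is $T=\sum_iT_i$.

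We call $E$ {\it regular} if three conditions hold:
(i) $|E-e_q|\ne2$ for all $q$;
(ii) no transfer $k_a-k_b$ with $a\neq b$ is an end point of an arc;
(iii) $k_a-k_b\equiv k_{a'}-k_{b'}$ modulo $2\pi$, with $a\ne b$, only for $(a',b')=(a,b)$ or $(\bar b,\bar a)$.

All but finitely many energies are regular. Indeed, a failure of (ii) or (iii) fixes the value of one of finitely many algebraic functions $\exp(i\sum n_q\mu_q)$ of $E$, with integers $n_q$ not all zero. None of these is constant, because the terms of $\sum n_q\,d\mu_q/dE$, continued analytically, diverge at distinct points $e_q\pm2$.

The Born scattering rates, in units of $\sigma^2$, are
\begin{equation}
w_{ab}=\frac{\Lambda_{ab}\,W(k_a-k_b)}{v_av_b}.
\label{rates}
\end{equation}
Link two waves $a\ne b$ when $w_{ab}>0$, and call the connected components of this graph {\it clusters}. If the cluster $K$ has $n_K^+$ right-moving and $n_K^-$ left-moving waves, set
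\begin{equation}
\nu(E)=\frac12\sum_K|n_K^+-n_K^-|=\sum_K\max(n_K^+-n_K^-,0).
\label{nu}
\end{equation}
The two sums agree because $\sum_K(n_K^+-n_K^-)=0$.

Our main result is the following. {\it Fix $\theta>0$, and let $\sigma\to0$ with}
\begin{equation}
\sigma^2N\to\infty,\qquad N\le\sigma^{-3+\theta}.
\label{window}
\end{equation}
{\it Then}
\begin{equation}
\int\big\langle|T(E)-\nu(E)|\big\rangle\,dE\to0 .
\label{main}
\end{equation}
{\it In the same sense, $T_i\to1$ for $i\le\nu$ and $T_i\to0$ for $i>\nu$.}

Since $0\le T,\nu\le M$, it suffices to prove this on a compact interval of regular energies. From now on $E$ lies in such an interval, on which the graph is constant. Constants $C$ do not depend on $E$, $\sigma$ or $N$.

\section{Reduced transfer matrix approach}

Assume that $N$ is at most a fixed power of $1/\sigma$. Fix $0<\gamma<1/4$ and put $\delta=\sigma^{1-\gamma}$. We say that a bound holds {\it typically} if it fails with probability smaller than any power of $\sigma$. By Markov's inequality, polynomially many variables with uniformly bounded moments of every order are typically all below $\sigma^{-\gamma}$. In particular, $\sigma\|V(n)\|\le\delta$ typically for all $n$. We work on this event.

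\subsection{Closed channels}

Define the vector $u(n)$ of wave amplitudes by
\[
\phi_q(j)=\sum_{a=(q,\pm)}v_a^{-1/2}e^{ik_aj}u_a(n),\qquad j=n-1,\ n.
\]
In the leads $u$ is constant, and a bounded solution carries the current $u^\dagger Ju$. For such a solution Eq.~(\ref{modes}) gives
\begin{align}
u_a(n+1)-u_a(n)&=-is_av_a^{-1/2}e^{-ik_an}f_a(n),\nonumber\\
\phi_c(n)&=\sum_jG_c(j)f_c(n+j).
\label{exact}
\end{align}
Here $c$ labels the closed channels. Their free Green functions are real and even, with $|G_c(j)|\le Ce^{-2c_0|j|}$ for some $c_0>0$.

Let $U_n=\sup_je^{-c_0|j|}\big(|u(n+j)|+\sum_c|\phi_c(n+j)|\big)$. Then $|f(n+j)|\le C\delta e^{c_0|j|}U_n$, and Eqs.~(\ref{exact}) yield
\begin{equation}
|u(n+j)-u(n)|+\sum_c|\phi_c(n+j)|\le C\delta e^{c_0|j|}U_n.
\label{local}
\end{equation}
Hence $U_n\le|u(n)|+C\delta U_n$, so $U_n\le2|u(n)|$ for small $\sigma$.

In $f_c(n+j)$ we may now drop the closed components and replace $u(n+j)$ by $u(n)$, with an error $O(\delta^2e^{c_0|j|})|u(n)|$. Substitution in Eqs.~(\ref{exact}) gives
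\begin{gather}
u(n+1)=(1+D_n)u(n)+O(\delta^3)|u(n)|,\nonumber\\
D_n=-i\sigma JH_n+\sigma^2B_n,
\label{rec}
\end{gather}
where
\begin{align*}
(H_n)_{ab}&=\frac{e^{i(k_b-k_a)n}}{\sqrt{v_av_b}}V_{ab}(n),\\
(B_n)_{ab}&=-is_a\frac{e^{i(k_b-k_a)n}}{\sqrt{v_av_b}}\\
&\quad\times\sum_{c,j}V_{ac}(n)G_c(j)V_{cb}(n+j)e^{ik_bj}.
\end{align*}
The matrix $H_n$ is Hermitian. Up to terms decaying exponentially away from the ends of the sample, the off-diagonal entries of $\langle B_n\rangle$ are purely oscillating, while
\begin{equation}
\langle B_n\rangle_{aa}=-is_a\beta_a,\quad
\beta_a=\sum_{c,j}\frac{\Lambda_{ac}}{v_a}G_c(j)\chi(j)\cos k_aj .
\label{beta}
\end{equation}
Note that $\beta_a=\beta_{\bar a}$ is real.

The solutions bounded in a given lead form a subspace of dimension $M+M_1$ in a space of dimension $2M$. So at least $2M_1$ independent solutions are bounded in both. Since $U_n\le2|u(n)|$, there are exactly $2M_1$, and they are parametrized by $u(n)$ for any $n$. Every interval $I=[n,n')$ therefore has a transfer matrix, $u(n')={\cal M}_Iu(n)$.

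The transfer matrix of the whole sample preserves $J$. Its singular values come in pairs $e^{\pm x_i}$, and $T_i=\cosh^{-2}x_i$ \cite{Been97}.

\subsection{Sums and products}

Let $\zeta_n,\zeta'_n$ be sequences of the form (\ref{dis}), possibly complex, whose filters have bounded Fourier transforms. For $p\ge2$ the $L^p$ norms over the disorder obey
\begin{align}
\Big\|\sum_nb_n\zeta_n\Big\|_p^2&\le C_p\sum_n|b_n|^2,\nonumber\\
\Big\|\sum_{n,n'}b_{nn'}\big(\zeta_n\zeta'_{n'}-\langle\zeta_n\zeta'_{n'}\rangle\big)\Big\|_p^2&\le C_p\sum_{n,n'}|b_{nn'}|^2.
\label{mom}
\end{align}
For the independent variables $\eta$ these are Whittle's inequalities \cite{W60}. They carry over because the filters are bounded operators on $\ell^2$. No decay rate of $\chi$ is needed.

For an interval $I$ of $|I|$ sites, let $Y_I$ be the ordered product of the factors $1+D_n$, and put
\[
X_I=\sum_{n\in I}D_n,\qquad X_I^{(2)}=\sum_{n,n'\in I,\ n>n'}D_nD_{n'}.
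\]
We use an estimate from the theory of rough paths \cite{D08,FH14}. Let $\omega_I$ be proportional to $|I|^\alpha$, with $\alpha>1/3$. Suppose that $\|X_I\|\le\omega_I$ and $\|X^{(2)}_I\|\le\omega_I^2$ on all subintervals. Then there are $C_1,c_1>0$, depending only on $\alpha$, such that
\begin{equation}
\|Y_I-1-X_I-X_I^{(2)}\|\le C_1\omega_I^3\quad\text{if }\omega_I\le c_1.
\label{sew}
\end{equation}

To see this, call the left side $r_I$. It vanishes for $|I|=1$. Otherwise split $I$ into $I'$ and $I''$, of lengths at most $2|I|/3$, and assume Eq.~(\ref{sew}) for these. Multiplying out $Y_{I''}Y_{I'}$ gives
\[
r_I\le(1+2\omega_I+C_1\omega_I^3)(r_{I'}+r_{I''})+3\omega_I^3 .
\]
Also $\omega_{I'}^3+\omega_{I''}^3\le(2/3)^{3\alpha-1}\omega_I^3$. The induction closes if we take $C_1$ large and then $c_1$ small.

We also use the stability of products. Suppose all products of consecutive factors have norm at most $Y_*$, and the factors are changed by matrices whose norms sum to $e_*$. Expanding in the changes shows that each product changes by at most
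\begin{equation}
Y_*\,[\exp(Y_*e_*)-1].
\label{stab}
\end{equation}

\section{Correlated disorder in the scaling limit}

\subsection{Distribution of the transmission}

Let $Z(t)$ be a Hermitian matrix Brownian motion with zero diagonal and $Z_{ab}=Z_{\bar b\bar a}$. Apart from these symmetries, its entries are independent isotropic complex Brownian motions with $\langle|Z_{ab}(t)|^2\rangle=w_{ab}t$. Let $Y$ solve the Stratonovich equation
\begin{equation}
dY=-iJ\,dZ\circ Y,\qquad Y(0)=1.
\label{sde}
\end{equation}

{\it Fix a regular $E$ and $\tau>0$, and let $I$ be any interval of $\lfloor\tau/\sigma^2\rfloor$ sites in the sample. As $\sigma\to0$, the matrix ${\cal M}_I$ converges in distribution to $Y(\tau)$ multiplied on the left by a random diagonal unitary matrix.} Thus for $N=\lfloor\tau/\sigma^2\rfloor$ the limiting distribution of $T$ depends only on the numbers $w_{ab}\tau$, and the closed channels drop out.

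To show this, we first bound $X$ and $X^{(2)}$ on a subinterval of length $t/\sigma^2$. The mean of $-\sigma^2\sum_{n>n'}JH_nJH_{n'}$ has as its $(a,a')$ entry a linear combination, over $b$, of
\[
\sigma^2\sum_{n'}e^{i(k_{a'}-k_a)n'}\sum_{j=1}^{n_{\max}-n'}\chi(j)e^{i(k_b-k_a)j},
\]
where $n_{\max}$ is the last site. The inner sums are bounded and converge, by Eq.~(\ref{Gamma}). So the mean is $O(t)$ and tends to $t\Delta$, where $\Delta$ is diagonal,
\begin{equation}
\Delta_{aa}=-\sum_b\frac{s_as_b\Lambda_{ab}}{v_av_b}\,\Gamma(k_b-k_a).
\label{Delta}
\end{equation}
(The term $1/2$ in $\Gamma$ cancels between $b$ and $\bar b$.) With Eqs.~(\ref{mom}) we obtain
\begin{equation}
\|X\|_p\le C_p\,t^{1/2},\qquad\|X^{(2)}\|_p\le C_p\,t\qquad(t\le\tau),
\label{XX}
\end{equation}
with $C_p$ depending on $\tau$. By H\"older's inequality, the terms of $X^{(2)}$ containing $B$ contribute only $O(t^{3/2})$.

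Fix $1/3<\alpha<1/2$. Kolmogorov's dyadic argument (Theorem 3.1 of Ref.~[\onlinecite{FH14}]) turns Eq.~(\ref{XX}) into the hypothesis of Eq.~(\ref{sew}), with $\omega=At^\alpha$. The random constant $A$ has moments bounded uniformly in $\sigma$. All products over subintervals are then bounded by a function of $A$ and $\tau$. Since $\delta^3\sigma^{-2}\to0$, Eqs.~(\ref{rec}) and (\ref{stab}) give ${\cal M}_I-Y_I\to0$ in probability.

Now cut $I$ into $\ell$ equal parts $I_j$. By Eqs.~(\ref{sew}) and (\ref{stab}),
\begin{equation}
Y_I=\prod_{j=1}^{\ell}\big(1+X_{I_j}+X^{(2)}_{I_j}\big)+O(\ell^{1-3\alpha})
\label{scheme}
\end{equation}
in probability, uniformly in small $\sigma$. Omitting $B$ from $X^{(2)}$ adds an error $O(\ell^{-1/2})$. It remains to find the joint limit of the factors at fixed $\ell$.

Consider the sums $\sigma\sum H_n$ over subintervals. Each $\eta_{jl}$ enters with a coefficient $O(\sigma|\ln\sigma|)$, because $\hat g$ is bounded and the Dirichlet kernel has logarithmic $L^1$ norm. So Lindeberg's central limit theorem applies.

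The covariances are integrals of $W$ against $\sigma^2$ times two Dirichlet kernels, each concentrating at its transfer. They tend to zero for different transfers. For equal transfers they become proportional to the value of $W$ there and to the overlap of the two subintervals. By condition (iii), the sums converge to the increments of $Z'=Z+Z^0$. Here $Z^0$ is a real diagonal Brownian motion, independent of $Z$, with $Z^0_{aa}=Z^0_{\bar a\bar a}$ of variance $w_{aa}t$.

Next, Eqs.~(\ref{beta}) and (\ref{mom}) give $\sigma^2\sum B_n\to-iJ\beta t$, with $\beta={\rm diag}(\beta_a)$. For the centered double sum, subdivide $I_j$ into $\ell'$ equal pieces. By Eqs.~(\ref{mom}), the pairs $n,n'$ in a common piece contribute $O(1/\sqrt{\ell'})$ in $L^2$. The other pairs converge to a Riemann sum for the iterated It\^o integral of $-iJ\,dZ'$. So the centered double sum converges to that integral, jointly with the single sums.

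The product in Eq.~(\ref{scheme}) therefore converges to the Milstein approximation \cite{KP92} of the linear It\^o equation
\[
dY'=\big[-iJ\,dZ'+(\Delta-iJ\beta)\,dt\big]Y'.
\]
Letting $\ell\to\infty$, we find that ${\cal M}_I$ converges in distribution to $Y'(\tau)$.

Finally, ${\rm Re}\,\Delta_{aa}=-\frac12\sum_bs_as_bw_{ab}$ is exactly the Stratonovich correction. Since ${\rm Im}\,\Gamma$ is odd, the remaining drift is $-iJ\Omega$, with $\Omega$ real diagonal and $\Omega_{aa}=\Omega_{\bar a\bar a}$. Put $Y'=e^{-iJ(Z^0+\Omega t)}Y$. This removes $Z^0$ and $\Omega$, and multiplies each $dZ_{ab}$ by a phase. The phases are independent of $Z$ and respect its symmetries, so they leave its law unchanged. This gives Eq.~(\ref{sde}).

\subsection{Localization within the clusters}

The matrix $Y$ has one block $Y^K$ for each cluster. The block preserves a form of signature $(n_K^+,n_K^-)$. Its singular values are therefore $1$, repeated $|n_K^+-n_K^-|$ times, and $m_K=\min(n_K^+,n_K^-)$ pairs $e^{\pm x_{K,i}}$. The limiting transmission is
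\begin{equation}
T=\nu+\sum_K\sum_{i=1}^{m_K}\cosh^{-2}x_{K,i}(\tau).
\label{Tlim}
\end{equation}

{\it Almost surely $x_{K,i}(\tau)/\tau\to\lambda_{K,i}>0$ for every $K$ and $i\le m_K$. Consequently, at every regular energy,}
\begin{equation}
\lim_{\tau\to\infty}\lim_{\sigma\to0}\big\langle|T-\nu|\big\rangle=0,\qquad N=\lfloor\tau/\sigma^2\rfloor .
\label{fixedE}
\end{equation}

To prove this we identify the real Lie algebra generated by the noise in the block $K$. Let ${\sf E}_{ab}$ be the matrix units. The map $a\mapsto\bar a$ preserves the graph, so $\bar K$ is either disjoint from $K$ or equal to it.

If $\bar K$ is disjoint from $K$, the links of $K$ carry independent complex noises. The complexified algebra contains ${\sf E}_{ab}$ and ${\sf E}_{ba}$ for each link. Commutators along paths give every ${\sf E}_{ab}$ with $a\ne b$ in $K$, and so all traceless matrices. The real algebra lies in $su(n_K^+,n_K^-)$ and has the same dimension, so the two coincide.

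If $\bar K=K$, the noise lies in the algebra of matrices $-iJH$ with $H=H^\dagger$ and $H_{ab}=H_{\bar b\bar a}$. This algebra is unitarily equivalent to $sp(2m_K,\mathbb R)$. Its roots are $\vartheta_a-\vartheta_b$ for $a\ne b$, where $\vartheta_{\bar a}=-\vartheta_a$, and the root vectors are $J({\sf E}_{ab}+{\sf E}_{\bar b\bar a})$. Each link supplies a root vector and its opposite. For distinct $a,b,a'$, the roots $\vartheta_a-\vartheta_b$ and $\vartheta_b-\vartheta_{a'}$ add up to a root, so the commutator of their vectors is nonzero. Following paths we obtain all root vectors, and hence the whole algebra.

Equation (\ref{sde}) has no drift. By the support theorem \cite{SV72} and Chow's theorem, the law of $Y^K(1)$ has as its support the whole group $SU(n_K^+,n_K^-)$ or $Sp(2m_K,\mathbb R)$.

We now use the theorem of Guivarc'h--Raugi and Gol'dsheid--Margulis \cite{GR85,GM89}, in the form given in Chap.~10 of Ref.~[\onlinecite{BQ16}]. It concerns products of independent, identically distributed elements of a connected semisimple real algebraic group, with a finite logarithmic moment and Zariski dense support. For these, the Cartan projection divided by the number of factors converges almost surely to a point of the open Weyl chamber.

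For our groups the Cartan projection is $(x_{K,1},\dots,x_{K,m_K})$, and the open chamber is $x_1>\dots>x_{m_K}>0$. This proves the claim for integer $\tau$. It extends to all $\tau$ because the largest distortion over a unit interval has finite moments.

\subsection{Explicit formulas}

Split $Y^K$ into blocks by direction. Then $|\det Y^K_{++}|=\prod_i\cosh x_{K,i}$, and $Y^K_{-+}(Y^K_{++})^{-1}$ is a contraction. In It\^o's formula for $\ln\det Y^K_{++}$, the products $dZ_{+-}dZ_{+-}$ and $dZ_{++}dZ_{+-}$ vanish. The term $dZ_{++}dZ_{++}$ cancels the forward-scattering part of the Stratonovich correction. The martingale part has a bounded integrand. Thus
\begin{equation}
\sum_i\lambda_{K,i}=\frac1\tau\sum_i\langle\ln\cosh x_{K,i}\rangle
=\frac12\sum_{\substack{a,b\in K\\ s_a=1,\ s_b=-1}}w_{ab}.
\label{sumrule}
\end{equation}
This is a sum rule of the type found in Ref.~[\onlinecite{TI06}], now valid for each cluster separately. When $m_K=1$ it gives the exponent itself.

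For a cluster of two opposite waves $a,b$, Eq.~(\ref{sde}) is the classical diffusion of a single chain. Therefore \cite{LGP88,IKM12} $\langle\cosh^{-2}x\rangle=T_{\rm 1D}(w_{ab}\tau)$, where
\[
T_{\rm 1D}(s)=\frac{4e^{-s/4}}{\sqrt{\pi s^3}}\int_0^\infty\frac{z^2e^{-z^2/s}}{\cosh z}\,dz .
\]
If every cluster containing both directions has just two waves, then for any $M_1$
\begin{equation}
\lim_{\sigma\to0}\langle T\rangle=\nu+\sum_{\substack{s_a=1,\ s_b=-1\\ w_{ab}>0}}T_{\rm 1D}(w_{ab}\tau).
\label{pairs}
\end{equation}

With one open channel this condition always holds. For independent chains, Eqs.~(\ref{Lambda}) and (\ref{pairs}) give $\langle T\rangle-T_{\rm 1D}(2\lambda N)\to0$, where $T_{\rm 1D}(0)=1$ and
\begin{equation}
\lambda=\frac{(3+\delta_{2,M+1})\,\sigma^2W(2\mu)}{16(M+1)\sin^2\mu}.
\end{equation}
This is the formula suggested in Ref.~[\onlinecite{HMI14}]. It is thus exact in the scaling limit.

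\section{Correlated disorder in long wires}

\subsection{Analytical results}

We now prove Eq.~(\ref{main}). In the range (\ref{window}) the transfer matrix can be exponentially large, so the limit of Sec.~IV cannot be applied to the whole wire. We work instead with the scattering states.

For a vector $y$ of amplitudes incident from the left, write $u(n)=\Phi(n)y$. Then $u(1)=(y,{\bf r}y)$ and $u(N+1)=({\bf t}y,0)$. The scattering states of unit incident current form the continuous part of the eigenfunction expansion. Hence $\sum_a\int|\psi^{(a)}_{nm}|^2dE\le2\pi$ at each site, and
\begin{equation}
\int\|\Phi(n)\|^2\,dE\le C
\label{apriori}
\end{equation}
for every $n$ and every realization.

{\it At most $\nu$ channels conduct.} Suppose $\nu<M_1$. Let $I=[n_0,N+1)$ consist of the last $\lfloor\tau/\sigma^2\rfloor$ sites. The right-moving part of $u(n_0)={\cal M}_I^{-1}u(N+1)$ gives
\[
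\Phi_+(n_0)=({\cal M}_I^{-1})_{++}\,{\bf t}.
\]
It follows that $T_{\nu+1}\le\|\Phi(n_0)\|^2/\varsigma^2$, where $\varsigma$ is the $(\nu+1)$th smallest singular value of $({\cal M}_I^{-1})_{++}$.

By Sec.~IV, as $\sigma\to0$ the variable $\varsigma$ converges in distribution to $\min_{K,i}\cosh x_{K,i}(\tau)$, which diverges as $\tau\to\infty$. By Eq.~(\ref{apriori}), the energies with $\|\Phi(n_0)\|^2>Q$ have measure at most $C/Q$. So
\[
\int\langle T_{\nu+1}\rangle dE\le\frac CQ+\int\big\langle\min(1,Q/\varsigma^2)\big\rangle dE+o(1).
\]
Let $\sigma\to0$, then $\tau\to\infty$, then $Q\to\infty$. We obtain
\begin{equation}
\int\langle T_{\nu+1}\rangle\,dE\to0
\label{upper}
\end{equation}
whenever $\sigma^2N\to\infty$ and $N$ is at most a power of $1/\sigma$.

{\it At least $\nu$ channels conduct perfectly.} Suppose $\nu>0$. Let ${\cal K}$ be the union of the clusters with $n_K^+>n_K^-$, and let $\Pi={\rm diag}(\pi_a)$ be the projector on ${\cal K}$. We show that the partial current $u^\dagger J\Pi u$ is almost conserved.

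If $\pi_a\ne\pi_b$, then either $V_{ab}\equiv0$ or $W$ vanishes near $k_a-k_b$. So we can write
\[
(H_n)_{ab}=(R_{n+1})_{ab}-(R_n)_{ab},\qquad1\le n\le N,
\]
where $(R_n)_{ab}$ is $e^{i(k_b-k_a)n}$ times a stationary sequence. Its filter is that of $V_{ab}/\sqrt{v_av_b}$ divided by $e^{i(\kappa+k_b-k_a)}-1$. The quotient is bounded, so Eqs.~(\ref{mom}) apply. Set $(R_n)_{ab}=0$ for $\pi_a=\pi_b$, and define
\[
{\cal J}_n=u(n)^\dagger\big(J\Pi-i\sigma[R_n,\Pi]\big)u(n).
\]
By Eq.~(\ref{rec}), the first-order change of $u^\dagger J\Pi u$ is $i\sigma u^\dagger[H_n,\Pi]u$. The correction cancels it. Typically, therefore,
\begin{equation}
{\cal J}_{n+1}-{\cal J}_n=\sigma^2u(n)^\dagger F_nu(n)+O(\delta^3)|u(n)|^2,
\label{dJ}
\end{equation}
with
\begin{align*}
F_n={}&H_nJ\Pi H_n+B_n^\dagger J\Pi+J\Pi B_n\\
&+H_nJ[R_{n+1},\Pi]-[R_{n+1},\Pi]JH_n .
\end{align*}

The key point is that $\langle F_n\rangle$ has no constant part. Up to summable end corrections, its off-diagonal entries are multiples of $e^{i(k_b-k_a)n}$. On the diagonal, the terms with $B$ cancel by Eq.~(\ref{beta}). The last two terms give
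\[
-\sum_bs_b(\pi_b-\pi_a)\,2\,{\rm Re}\,\big\langle(R_{n+1})_{ab}\overline{(H_n)_{ab}}\big\rangle .
\]
For $\pi_a\ne\pi_b$, the $(a,b)$ entries obey
\[
2\,{\rm Re}\,R_{n+1}\overline{H_n}=|H_n|^2+|R_{n+1}|^2-|R_n|^2,
\]
and $\langle|R_n|^2\rangle$ does not depend on $n$. Hence
\[
\langle F_n\rangle_{aa}=\sum_bs_b\big[\pi_b-(\pi_b-\pi_a)\big]\frac{\Lambda_{ab}}{v_av_b}=0,
\]
because the terms $b$ and $\bar b$ cancel. The partial sums of $\langle F_n\rangle$ are thus bounded. By Eqs.~(\ref{mom}), typically
\begin{equation}
\Big\|\sum_{n\in I}F_n\Big\|\le\sigma^{-\gamma}|I|^{1/2}
\label{Fsum}
\end{equation}
for all intervals $I$ in the sample.

Cut the wire into blocks of $L=\lfloor c_1^2\delta^{-2}\rfloor$ sites, the last possibly shorter. By Eq.~(\ref{XX}), the hypothesis of Eq.~(\ref{sew}) typically holds in every block, with $\omega_I=\delta|I|^{1/2}$. In the block starting at $n_j$, Eqs.~(\ref{rec}), (\ref{sew}) and (\ref{stab}) then give
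\begin{equation}
|u(n)-u(n')|\le C\delta\,|n-n'|^{1/2}|u(n_j)| .
\label{holder}
\end{equation}

We sum Eq.~(\ref{dJ}) over the block by the bisection argument of Young integration \cite{FH14}. For a subinterval $I$ with first site $n_I$, put $\Xi_I=u(n_I)^\dagger(\sum_IF_n)u(n_I)$. By Eqs.~(\ref{Fsum}) and (\ref{holder}), replacing $\Xi_I$ by the sum for the two halves of $I$ changes it by at most $C\delta\sigma^{-\gamma}|I|\,|u(n_j)|^2$. After $O(\ln L)$ generations we reach single sites. So the change of ${\cal J}$ across the block, divided by $|u(n_j)|^2$, is at most
\[
C\big[\sigma^{2-\gamma}(L^{1/2}+\delta L\ln L)+\delta^3L\big]\le C(\sigma\ln L+\delta)\le C\delta .
\]
At the two ends, ${\cal J}$ differs from $u^\dagger J\Pi u$ by $O(\delta)|y|^2$. The partial currents in the two leads therefore differ by at most ${\cal L}|y|^2$, where
\[
{\cal L}=C\delta\Big(1+\sum_j\|\Phi(n_j)\|^2\Big).
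\]

The set ${\cal K}$ has $\nu$ more right-moving than left-moving waves. So the vectors $y$ supported in ${\cal K}$, for which ${\bf r}y$ has no component in ${\cal K}$, form a space of dimension at least $\nu$. For such $y$ the partial current is $|y|^2$ on the left and at most $|{\bf t}y|^2$ on the right. By the min-max principle, $T_\nu\ge1-{\cal L}$.

There are at most $1+CN\delta^2$ blocks. Equation (\ref{apriori}) now gives
\begin{equation}
\int\langle1-T_\nu\rangle\,dE\le C(\delta+N\delta^3).
\label{lower}
\end{equation}
For $\gamma<\theta/3$ this tends to zero in the range (\ref{window}). Equations (\ref{upper}) and (\ref{lower}) prove the main result.

\subsection{Narrow-band disorder}

Let $S$ be the closed support of $W$, and let $S_j=S+\dots+S$ ($j$ terms, modulo $2\pi$). {\it Suppose that on the energy interval considered}
\begin{equation}
k_a-k_b\notin S_1\cup\dots\cup S_r\qquad(a\in{\cal K},\ b\notin{\cal K}).
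\label{higher}
\end{equation}
{\it Then Eq.~(\ref{main}) holds on that interval for $\sigma^2N\to\infty$ and $N\le\sigma^{-r-1+\theta}$.}

Only Eq.~(\ref{lower}) needs improvement. We adapt the construction of almost invariant projectors from adiabatic theory \cite{N93}. The vector $\Psi_n=(\phi(n),\phi(n-1))$ obeys $\Psi_{n+1}={\cal T}_n\Psi_n$. The matrix ${\cal T}_n={\cal T}+\sigma{\cal V}_n$ preserves the total current, and we extend it to all $n$ by Eq.~(\ref{dis}). We work in an eigenbasis of ${\cal T}$. The eigenvalues $z_a$ are $e^{ik_a}$ for the waves and lie off the unit circle otherwise. Extend $\Pi$ by zero to the closed channels.

We construct ${\cal P}_n=\Pi+\sum_{j=1}^r\sigma^j{\cal P}_n^{(j)}$ so that both ${\cal P}_n^2-{\cal P}_n$ and
\[
{\cal D}_n={\cal P}_{n+1}{\cal T}_n-{\cal T}_n{\cal P}_n
\]
vanish through order $\sigma^r$. Each ${\cal P}^{(j)}$ will be stationary with finite moments, and the Fourier transforms of its realizations will be distributions supported in $S_j$. The sequence ${\cal V}$ has these properties with $j=1$, and supports add under multiplication.

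Suppose that all orders below $j$ vanish. The order-$j$ coefficient ${\cal Q}_n$ of ${\cal P}_n^2-{\cal P}_n$ commutes with $\Pi$. Adding $\sigma^j(1-2\Pi){\cal Q}_n$ to ${\cal P}_n$ removes it. After this step,
\[
{\cal P}_{n+1}{\cal D}_n+{\cal D}_n{\cal P}_n={\cal P}_{n+1}^2{\cal T}_n-{\cal T}_n{\cal P}_n^2={\cal D}_n+O(\sigma^{j+1}).
\]
So the coefficient ${\cal D}^{(j)}_n$ has entries only between ${\cal K}$ and its complement. We remove it by adding a term $\sigma^j{\cal X}(n)$ with the same pattern of entries, which does not affect ${\cal P}^2-{\cal P}$ at this order. This requires
\[
z_b{\cal X}_{ab}(n+1)-z_a{\cal X}_{ab}(n)=-({\cal D}_n^{(j)})_{ab}.
\]
By Eq.~(\ref{higher}), $z_be^{i\kappa}-z_a$ has no zero on $S_j$. A smooth function equal to its reciprocal near $S_j$ defines a rapidly decaying filter, which solves the equation and preserves the stated properties. This completes the induction.

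Since ${\cal P}_{n+1}\Psi_{n+1}={\cal T}_n{\cal P}_n\Psi_n+{\cal D}_n\Psi_n$, the current of ${\cal P}_n\Psi_n$ typically changes by $O(\delta^{r+1})|u(n)|^2$ per site. At the ends it equals $u^\dagger J\Pi u+O(\delta)|y|^2$. The preceding argument gives Eq.~(\ref{lower}) with $N\delta^{r+1}$ in place of $N\delta^3$. Taking $\gamma<\theta/(r+1)$ proves the claim.

\subsection{Examples}

For stratified disorder, links can only join $a$ to $\bar a$. Then $\nu$ counts the open channels with $W(2\mu_q)=0$, which is the step function of Refs.~[\onlinecite{IM05,HMI14}].

Now take independent chains with the spectrum used in Ref.~[\onlinecite{HMI14}]. It equals a constant $W_0$ for $0.2\le|\cos(\kappa/2)|\le0.65$ and vanishes elsewhere. The allowed transfers, reduced to $[0^\circ,180^\circ]$, run from about $98.9^\circ$ to $156.9^\circ$. The function $\nu(E)$ is even, so we take $E>0$.

For $M=2$ both channels are open when $E<1$. Backscattering within channel 1 is allowed for $E<0.6$, and within channel 2 for $E<0.3$. The transfer $\mu_1-\mu_2$ is at most $90^\circ$ and is never allowed. Writing $z=\cos[(\mu_1+\mu_2)/2]$, the dispersion relation gives $E^2=z^2(3-4z^2)/(1-z^2)$. So $\mu_1+\mu_2$ is allowed between $E_-\approx0.344$ and $E_+\approx0.979$, the values at $z=0.2$ and $z=0.65$. Including the one-channel range $1<E<3$, we find
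\begin{equation}
\nu=\begin{cases}
2,&E\in(E_+,1),\\
1,&E\in(0.3,E_-)\cup(1,1.4)\cup(2.3,3),\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
For $0.6<E<E_+$ a stratified wire has $T\to2$. The non-stratified wire is insulating there, and Eq.~(\ref{pairs}) gives
$\langle T\rangle\to2T_{\rm 1D}\big(W_0\tau/(8\sin\mu_1\sin\mu_2)\big)$.

For $M=3$ and $0<E<\sqrt2-1.3$ we have $\mu_1\in(130.5^\circ,135^\circ)$, $\mu_2\in(86.7^\circ,90^\circ)$ and $\mu_3\in(40.1^\circ,45^\circ)$, with $|\cos\mu_1|>0.65$. Only the transfers $\mu_1+\mu_2$ and $\mu_2+\mu_3$ are allowed. The clusters are
\[
K=\{(1,+),(2,-),(3,+)\}
\]
and $\bar K$, so $\nu=1$. Every wave is backscattered at the Born level, yet one channel transmits perfectly. The two blocks of $Y$ are complex conjugates. Hence $T=1+2\cosh^{-2}x$, and Eq.~(\ref{sumrule}) gives
\begin{equation}
\lim_{\tau\to\infty}\frac x\tau=\frac{W_0}{32\sin\mu_2}\Big(\frac1{\sin\mu_1}+\frac1{\sin\mu_3}\Big).
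\end{equation}

This effect can be made large. By condition (iii), any graph invariant under $a\mapsto\bar a$ is realized at a regular energy by placing narrow bands of $W$ at the transfers of its links. For $M_1\ge3$, number the open channels from 1 and put bands at $\pm(\mu_1+\mu_q)$, $q\ge2$. Then every wave is backscattered, while $\nu=M_1-2$.

In this design, an integer combination $\sum n_q\mu_q$ of band centers has $\sum_{q\ge2}n_q-n_1=0$. A transfer between the two clusters has $\sum_{q\ge2}n_q-n_1=\pm2$. For all but countably many energies, $\pi$ and the $\mu_q$ are rationally independent. Near such an energy, for any given $r$, sufficiently narrow bands therefore satisfy Eq.~(\ref{higher}).

\section{Conclusions}

We have found the weak-disorder transmission of Q1D wires with long-range correlated disorder, for any number of open channels and any inter-chain covariance $\rho$. At lengths of order $\sigma^{-2}$ its distribution is given by Eqs.~(\ref{sde}) and (\ref{Tlim}). In longer wires it settles on the integer (\ref{nu}). The step-wise behavior known for stratified disorder thus survives channel mixing. The height of a step is set by the imbalance of the clusters, and it can exceed the number of unscattered channels.

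All results are asymptotic in $\sigma$ at fixed $M$. Equation (\ref{fixedE}) holds at each regular energy, whereas Eq.~(\ref{main}) involves an energy average. The exponents $\lambda_{K,i}$ are those of the limiting diffusion, and we make no claim about $N\to\infty$ at fixed $\sigma$. The power 3 in Eq.~(\ref{window}) is probably not optimal. A golden-rule estimate suggests that the steps generally last until $N$ is roughly $\sigma^{-4}$, but we have not proved this.

The three-chain example needs neither a magnetic field nor a special lattice, and could be tested in a few-mode microwave or photonic guide.

\begin{thebibliography}{99}
\bibitem{LGP88} I. M. Lifshits, S. A. Gredeskul, and L. A. Pastur, {\it Introduction to the Theory of Disordered Systems} (Wiley, 1988).
\bibitem{IKM12} F. M. Izrailev, A. A. Krokhin, and N. M. Makarov, Phys. Rep. {\bf 512}, 125 (2012).
\bibitem{IK99} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. {\bf 82}, 4062 (1999).
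\bibitem{KIKS00} U. Kuhl, F. M. Izrailev, A. A. Krokhin, and H.-J. St\"ockmann, Appl. Phys. Lett. {\bf 77}, 633 (2000).
\bibitem{V25} C. Vanoni {\it et al.}, arXiv:2509.13502.
\bibitem{C26} N. C. Costa {\it et al.}, arXiv:2608.11188.
\bibitem{IM05} F. M. Izrailev and N. M. Makarov, J. Phys. A {\bf 38}, 10613 (2005).
\bibitem{IM03} F. M. Izrailev and N. M. Makarov, Phys. Rev. B {\bf 67}, 113402 (2003).
\bibitem{BK07} V. M. K. Bagci and A. A. Krokhin, Phys. Rev. B {\bf 76}, 134202 (2007).
\bibitem{TI06} L. Tessieri and F. M. Izrailev, J. Phys. A {\bf 39}, 11717 (2006).
\bibitem{G26} A. Grabsch, arXiv:2611.34455.
\bibitem{HMI14} I. F. Herrera-Gonz\'alez, J. A. M\'endez-Berm\'udez, and F. M. Izrailev, arXiv:1403.8074.
\bibitem{BJK93} C. Barnes, B. L. Johnson, and G. Kirczenow, Phys. Rev. Lett. {\bf 70}, 1159 (1993).
\bibitem{WTS07} K. Wakabayashi, Y. Takane, and M. Sigrist, Phys. Rev. Lett. {\bf 99}, 036601 (2007).
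\bibitem{B19} G. Bal, Commun. Math. Sci. {\bf 17}, 193 (2019).
\bibitem{BR10} S. Bachmann and W. De Roeck, J. Stat. Phys. {\bf 139}, 541 (2010).
\bibitem{VV14} B. Valk\'o and B. Vir\'ag, Trans. Amer. Math. Soc. {\bf 366}, 3709 (2014).
\bibitem{SV16} C. Sadel and B. Vir\'ag, Commun. Math. Phys. {\bf 343}, 881 (2016).
\bibitem{FGPS07} J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. S\o lna, {\it Wave Propagation and Time Reversal in Randomly Layered Media} (Springer, 2007).
\bibitem{Been97} C. W. J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{W60} P. Whittle, Theory Probab. Appl. {\bf 5}, 302 (1960).
\bibitem{D08} A. M. Davie, Appl. Math. Res. Express, abm009 (2008).
\bibitem{FH14} P. K. Friz and M. Hairer, {\it A Course on Rough Paths} (Springer, 2014).
\bibitem{KP92} P. E. Kloeden and E. Platen, {\it Numerical Solution of Stochastic Differential Equations} (Springer, 1992).
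\bibitem{SV72} D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. Math. Statist. Probab. {\bf 3}, 333 (1972).
\bibitem{GR85} Y. Guivarc'h and A. Raugi, Z. Wahrsch. Verw. Gebiete {\bf 69}, 187 (1985).
\bibitem{GM89} I. Ya. Gol'dsheid and G. A. Margulis, Russ. Math. Surv. {\bf 44}(5), 11 (1989).
\bibitem{BQ16} Y. Benoist and J.-F. Quint, {\it Random Walks on Reductive Groups} (Springer, 2016).
\bibitem{N93} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\end{thebibliography}

\end{document}
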